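# A short proof that odd p-groups of rank three act freely on a product of three spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klaus proved that, for an odd prime $p$, every finite $p$-group of rank three acts freely on a finite complex homotopy equivalent to a product of three spheres. Yalçın later obtained a smooth action on an actual product of spheres. We give a short proof of the smooth statement. All three spheres come from one elementary construction, whose hypothesis is checked by counting subgroups of order $p$.

## 1. Introduction

The *rank* of a finite $p$-group is the largest $r$ such that the group contains $(\mathbb Z/p)^r$.

**Theorem.** *Let $p$ be an odd prime and $G$ a finite $p$-group of rank three. Then $G$ acts freely and smoothly on a product of three spheres. In particular, there is a finite free $G$-CW complex homeomorphic to a product of three spheres.*

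### Previous proofs

Klaus [K, Theorem 1.1] proved the version for finite complexes up to homotopy, a case of the Benson–Carlson rank conjecture. It had also been announced by Jackson. The proof in [K] starts with a linear sphere, classifies its stabilizers, and checks case by case that a class function found by Jackson restricts to a character of each stabilizer. It then glues an equivariant spherical fibration, using a finiteness theorem for the homotopy groups of equivariant self-equivalences of spheres. The third sphere comes from a theorem of Adem and Smith [AS].

The smooth statement is due to Yalçın [Y]. His is the strongest result, and the only other proof, that I know. It quotes the character computation from [K]. It realizes those characters by generalizing a theorem of Lück and Oliver, using diagrams of finite groups, homotopy colimits, Bredon cohomology and spectral sequences. The third sphere comes from a theorem of Ünlü and Yalçın [UY1].

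### What is new

The new contribution is the following proposition, together with the proof of the Theorem that it gives.

A *weight* on a finite group $G$ is a function $w\colon G\to\mathbb Q_{\ge0}$ such that $w(1)=0$, and $w(g)=w(h)$ whenever $\langle g\rangle$ and $\langle h\rangle$ are conjugate. For a subgroup $H$, put
$$w(H)=\sum_{h\in H}w(h).$$

**Proposition.** *Let a finite group $G$ act smoothly on a closed manifold $M$. Let $w$ be a weight with $w(G_x)\le1$ for all $x\in M$. Then, for some $m\geq 1$, the group $G$ acts smoothly on $M\times S^{2m-1}$ so that the projection to $M$ is equivariant and $w(G_y)<1$ for all $y\in M\times S^{2m-1}$.*

The Theorem follows by applying the Proposition three times, starting from a point. One inequality replaces the classification of stabilizers and the character computations. Each sphere bundle is obtained as an orthogonal complement inside a representation of $G$, so no theorem on gluing fibrations or realizing bundles is needed.

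The strategy of shrinking stabilizers one sphere at a time comes from [AS], [K] and [UY1]. The weight $w_2$ below is essentially Jackson's class function, and the division into two cases in Lemma 1 is also his (see [K, §3]). No result of these papers is used.

### Standard facts used

Besides basic character theory and basic facts on vector bundles and smooth approximation, we use the following.

* **(F1)** For $p$ odd, a noncyclic finite $p$-group has a normal subgroup isomorphic to $(\mathbb Z/p)^2$ [Hu, III.7.5].
* **(F2)** A closed manifold with a smooth action of a finite group $G$ has the structure of a finite $G$-CW complex [I].
* **(F3)** For $a\geq b$, the space of injective linear maps $\mathbb C^b\to\mathbb C^a$ is $2(a-b)$-connected. It deformation retracts to the Stiefel manifold $U(a)/U(a-b)$; see [Ha, §4.2].

Representations are finite-dimensional and unitary, and $kV$ is the sum of $k$ copies of $V$. We write $\operatorname{Inj}(U,V)$ and $\operatorname{Iso}(U,V)$ for the spaces of injective and of bijective linear maps. The group acts on them, and on $\operatorname{Hom}(U,V)$, by conjugation. Thus an equivariant map $x\mapsto f_x$ into one of these spaces satisfies $f_{gx}=gf_xg^{-1}$, and each $f_x$ is $G_x$-linear. All maps are continuous.

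## 2. The Proposition implies the Theorem

By (F1), $G$ has a normal subgroup $Q\cong(\mathbb Z/p)^2$. Choose a subgroup $Z\le Q$ of order $p$ that is central in $G$, and put $C=C_G(Q)$. Then $C$ is normal, and $|G:C|\le p$ because $G/C$ is a $p$-subgroup of $GL_2(\mathbb F_p)$.

We define three weights, all supported on elements of order $p$. The table gives the weight of a subgroup $K$ of order $p$, which is shared equally among its $p-1$ generators.

| | $K=Z$ | $K\le Q,\ K\ne Z$ | $K\le C,\ K\not\le Q$ | $K\not\le C$ |
|---|:-:|:-:|:-:|:-:|
| $w_1(K)$ | $1$ | $0$ | $0$ | $0$ |
| $w_2(K)$ | $1$ | $1$ | $0$ | $1/p$ |
| $w_3(K)$ | $1$ | $1$ | $1$ | $1$ |

**Lemma 1.** *If $H\le G$ does not contain $Z$, then $w_2(H)\le1$, with equality if $H$ is noncyclic.*

*Proof.* Suppose first that $K=H\cap Q\ne1$. Then $K$ has order $p$ and is normal in $H$, so it is central in $H$. Since $Q=KZ$, we get $H\le C$. Hence $w_2(H)=w_2(K)=1$.

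Now suppose that $H\cap Q=1$. If $H$ is cyclic, then $w_2(H)\le1/p$, so assume that $H$ is noncyclic. Put $L=H\cap C$. Since $LQ=L\times Q$ has rank at most three, (F1) shows that $L$ is cyclic. By (F1) again, $H$ contains $(\mathbb Z/p)^2$. Hence $L$ is nontrivial of index $p$ in $H$, and each of its $p-1$ nontrivial cosets has the form $Ly$ with $y^p=1$.

Fix such a $y$, and choose $r$ with $yly^{-1}=l^r$ for all $l\in L$. Then $r\equiv r^p\equiv1\pmod p$. We have $(ly)^p=l^s$, where
$$s=1+r+\dots+r^{p-1}\equiv p+(r-1)\frac{p(p-1)}2\equiv p\pmod{p^2},$$
since $p$ is odd. So $(ly)^p=1$ if and only if $l^p=1$, and $Ly$ contains exactly $p$ elements of order $p$. Thus $H$ has $p(p-1)$ elements of order $p$ outside $C$. They generate $p$ subgroups of order $p$, so $w_2(H)=1$. ∎

*Proof of the Theorem.* We apply the Proposition three times.

1. Since $w_1(G)=1$, it applies to a point with the weight $w_1$. We get an action on a sphere $S^a$ whose stabilizers have $w_1<1$, and so do not contain $Z$.
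2. By Lemma 1, it applies to $S^a$ with the weight $w_2$. We get an action on $S^a\times S^b$ whose stabilizers have $w_2<1$. They do not contain $Z$, so they are cyclic by Lemma 1.
3. Cyclic subgroups have $w_3\le1$, so it applies to $S^a\times S^b$ with the weight $w_3$. We get an action on $S^a\times S^b\times S^c$ whose stabilizers have $w_3<1$. They have no subgroup of order $p$, so they are trivial.

The statement about finite complexes follows from (F2). ∎

## 3. Making pointwise isomorphisms continuous

The next lemma is a form of the familiar nilpotence argument in equivariant K-theory (compare Segal [S]). We prove it directly, using tensor products of complexes as in [ABS].

**Lemma 2.** *Let a finite group $N$ act on a compact Hausdorff space $X$. Let $U,V$ be representations of $N$ whose restrictions to each stabilizer $N_x$ are isomorphic. Then there are $k\ge1$, a representation $W$ of $N$, and an equivariant map*
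$$X\to\operatorname{Iso}(kU\oplus W,\ kV\oplus W).$$

*Proof.* For representations $E,F$, write $E\sim F$ if there is an equivariant map $X\to\operatorname{Iso}(E\oplus W,F\oplus W)$ for some $W$. This equivalence relation respects direct sums and tensor products, and it allows common summands to be cancelled. So there is an ideal $I$ of the representation ring $R(N)$ such that $E\sim F$ if and only if $[F]-[E]\in I$. Put $u=[V]-[U]$. We must show that $ku\in I$ for some $k\geq1$.

Given $x\in X$, choose an $N_x$-isomorphism $\alpha\colon U\to V$. Choose also a function $\rho\colon X\to\mathbb R$ equal to $1$ at $x$ and to $0$ on the rest of its orbit. Then
$$z\longmapsto\sum_{g\in N}\rho(g^{-1}z)\,g\alpha g^{-1}$$
is an equivariant map $X\to\operatorname{Hom}(U,V)$ whose value $|N_x|\alpha$ at $x$ is invertible. By compactness, there are equivariant maps $f^1,\dots,f^n\colon X\to\operatorname{Hom}(U,V)$ such that at each point at least one of them is invertible.

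For $x\in X$, form the tensor product of the $n$ two-term complexes $f^i_x\colon U\to V$, with $V$ in degree zero. Let $\partial_x$ be its differential. This complex is exact, because one of its factors is. Hence $\partial_x+\partial_x^*$ is an isomorphism from its odd part to its even part, depending continuously and equivariantly on $x$. The even part minus the odd part is $u^n$, so $u^n\in I$.

Characters embed $R(N)\otimes\mathbb Q$ in a ring of functions. It is therefore a finite-dimensional commutative algebra without nonzero nilpotents, that is, a product of fields. In such a ring $u$ is a multiple of $u^n$. Clearing denominators gives $ku\in u^nR(N)\subseteq I$ for some $k\ge1$. ∎

## 4. Proof of the Proposition

We will find representations $A,B$ of $G$ and an equivariant map $\varphi\colon M\to\operatorname{Inj}(B,A)$. The new manifold will consist of the pairs $(x,v)$ with $v$ a unit vector orthogonal to $\varphi_x(B)$.

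### Step 1. The representations

Let $\delta\colon G\to\{0,1\}$ be the indicator function of the identity. The sum of a character over the generators of a cyclic subgroup is Galois invariant, and hence rational. So the class function $\delta-w$ has rational inner product with every character of $G$. Therefore there are an integer $m\ge1$ and representations $A,B$ whose characters satisfy
$$\chi_A-\chi_B=m(\delta-w).\tag{1}$$
In particular, $\dim A-\dim B=m$. Equation (1) is preserved when $(A,B,m)$ is replaced by $(kA\oplus W,\ kB\oplus W,\ km)$.

For $H\le G$, let $H^\circ$ be the subgroup generated by the elements of $H$ of positive weight. It is normal in $H$, and $w(H^\circ)=w(H)$.

Let $H$ be a stabilizer and $\chi$ an irreducible character of $H$. Let $a_\chi$ and $b_\chi$ be its multiplicities in $A$ and $B$. Taking the inner product of (1) with $\chi$, and then real parts, gives
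$$a_\chi-b_\chi=\frac m{|H|}\Big(\chi(1)-\sum_{h\in H}w(h)\operatorname{Re}\chi(h)\Big).$$
Now $\operatorname{Re}\chi(h)\le\chi(1)$, with equality exactly when $h\in\ker\chi$. Since $w(H)\le1$, we conclude that
$$a_\chi\ge b_\chi,\quad\text{with equality if and only if } w(H)=1\text{ and }H^\circ\le\ker\chi.\tag{2}$$

### Step 2. The summands of equal multiplicity

Call a subgroup $P$ *critical* if $P=P^\circ$ and $w(P)=1$. Suppose that $P$ is critical and $x\in M^P$. Then $1=w(P)\le w(G_x)\le1$, so $P$ contains every element of $G_x$ of positive weight. Thus $P=G_x^\circ$. This has two consequences.

* The set $Y=\{x\in M: w(G_x)=1\}$ is the disjoint union of the compact sets $M^P$, for $P$ critical.
* For $x\in M^P$ we have $G_x\le N_G(P)$. By (2), the fixed subspaces $B^P$ and $A^P$ are isomorphic representations of $G_x$.

So Lemma 2 gives an $N_G(P)$-equivariant map
$$M^P\to\operatorname{Iso}(kB^P\oplus W,\ kA^P\oplus W).$$
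By taking direct sums, we may replace $(k,W)$ here by $(jk,\,jW\oplus W')$ for any $j\geq 1$ and any $W'$. Every representation of $N_G(P)$ is a summand of a multiple of the regular representation $\mathbb C[G]$. We may therefore use the same $k$, and the same multiple $W$ of $\mathbb C[G]$, for all critical $P$.

Replace $A,B$ by $kA\oplus W,\ kB\oplus W$. The isomorphisms just obtained are $P$-linear, so they restrict to isomorphisms of the $P$-fixed subspaces. In the new notation, these are
$$\theta_x\colon B^P\xrightarrow{\ \cong\ }A^P\qquad(x\in M^P).$$
Keep them for one $P$ in each conjugacy class, and define the others by $\theta_{gx}=g\theta_xg^{-1}$. This is consistent, because $gM^P=M^{gPg^{-1}}$ meets $M^P$ only when $g\in N_G(P)$. Now $\theta$ is defined, continuous and $G$-equivariant on all of $Y$.

Finally, put $d=\dim M$ and replace $A$, $B$ and $\theta$ by the sums of $d+1$ copies of themselves. Then $m>d$, and every nonzero difference $a_\chi-b_\chi$ exceeds $d$.

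### Step 3. The family of injections

We construct an equivariant map $\varphi\colon M\to\operatorname{Inj}(B,A)$ such that $\varphi_x$ extends $\theta_x$ for all $x\in Y$. By (F2), we can proceed one equivariant cell at a time, in order of dimension.

Consider a cell $G/H\times D^n$, with characteristic map $c\colon D^n\to M^H$. Here $n\le d$, and $H$ is the stabilizer of $c(t)$ for every interior point $t$. We must extend $\varphi\circ c$ from $\partial D^n$ to $D^n$, as a map into the space of $H$-linear injections $B\to A$. By Schur's lemma, that space is
$$\prod_{\chi\in\operatorname{Irr}(H)}\operatorname{Inj}(\mathbb C^{b_\chi},\mathbb C^{a_\chi}).$$

The factors with $a_\chi>b_\chi$ are nonempty and $d$-connected by (F3), so those components extend.

By (2), there are other factors only if $w(H)=1$, that is, only if the cell lies in $Y$. In that case put $P=H^\circ$. The product of the remaining factors is the space of $H$-linear isomorphisms $B^P\to A^P$. Since $c(D^n)\subseteq M^P$, the map $\theta\circ c$ is defined on the whole disk, and it agrees on the boundary with the map already constructed. We use it for these components. This completes the construction of $\varphi$.

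We no longer need $\theta$. Approximate $\varphi$ by a smooth map to $\operatorname{Hom}(B,A)$ and average over $G$. Since $M$ is compact and injectivity is an open condition, we may thus assume that $\varphi\colon M\to\operatorname{Inj}(B,A)$ is smooth and equivariant.

### Step 4. The action

Put
$$M'=\{(x,v)\in M\times A:\ \|v\|=1,\ v\perp\varphi_x(B)\}.$$
This is a closed manifold on which $G$ acts smoothly by $g(x,v)=(gx,gv)$.

It is the unit sphere bundle of a smooth complex vector bundle of rank $m$, namely the pullback along $\varphi$ of the bundle over $\operatorname{Inj}(B,A)$ with fibre $f(B)^\perp$ at $f$. Since $m>d$, the space $\operatorname{Inj}(B,A)$ is $d$-connected by (F3). So, forgetting the action, $\varphi$ is null-homotopic and the bundle is trivial. A smooth orthonormal frame gives a diffeomorphism $M'\cong M\times S^{2m-1}$ over $M$.

Let $y=(x,v)\in M'$. Then $w(G_y)\le w(G_x)\le1$. Suppose that $w(G_y)=1$. Then $P=G_y^\circ$ is critical and fixes both $x$ and $v$. The injection $\varphi_x$ is $P$-linear, and $\dim B^P=\dim A^P$ by Step 2. Hence
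$$v\in A^P=\varphi_x(B^P).$$
This is impossible, since $v$ is a unit vector orthogonal to $\varphi_x(B)$. So $w(G_y)<1$. ∎

## 5. Remarks

The Proposition holds for every finite group. It also gives short proofs of two other known results, for all primes $p$.

1. *A $p$-group of rank two acts freely and smoothly on a product of two spheres* [UY1]. Take a central subgroup $Z$ of order $p$. A subgroup not containing $Z$ has rank at most one, so it has at most one subgroup of order $p$. Apply the Proposition with $w_1$ and then with $w_3$.

2. *If a $p$-group acts smoothly on a closed manifold $M$ with abelian stabilizers of rank at most $r$, then it acts freely and smoothly on the product of $M$ with $r$ spheres* ([UY2]; see [K, §4] for the homotopy version). Give each element of order $p$ the weight $1/(p^r-1)$. The Proposition lowers the bound on the rank by one, and induction finishes the proof.

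The oddness of $p$ was used only in Section 2. We make no claim about $2$-groups of rank three.
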